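\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Cospectrality of symmetric powers of graphs is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-th symmetric power of a graph describes $k$ identical particles hopping along its edges, no two on the same vertex. Its adjacency matrix is a block of a Hamiltonian with one qubit per vertex. This raises the question whether the spectra of symmetric powers can be compared efficiently, perhaps on a quantum computer, when $k$ grows with the graph.

We prove that deciding whether two graphs have cospectral $k$-th symmetric powers is PSPACE-complete, even for graphs of bounded degree. We also show that, for $n$-vertex graphs, two different spectra of this kind can share their first $2^{\Omega(n^{1/3})}$ moments. The same construction proves that homomorphism indistinguishability over the graphs of pathwidth at most $k$ is PSPACE-complete.
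\end{abstract}

\section{Introduction}

Several invariants proposed for the graph isomorphism problem come in hierarchies, whose $k$-th level can be computed in time $n^{O(k)}$ on $n$-vertex graphs. When the low levels turn out to be insufficient, one wants to know whether there is a faster way to reach the high ones.

The spectra of the symmetric powers $G^{\{k\}}$, also called token graphs, form such a hierarchy, and no fixed level of it determines all graphs \cite{AIP,BP}. Here there is a physical reason to hope for a shortcut. Audenaert, Godsil, Royle and Rudolph \cite{AGRR} observed that the adjacency matrix of $G^{\{k\}}$ is the $k$-excitation block of the XY Hamiltonian of $G$, which acts on only $n$ qubits. In their appendix they raised the possibility that invariants based on symmetric powers are tractable for quantum computers with $k$ allowed to grow with $n$.

In this paper we determine the complexity of comparing the spectra. Hardness always refers to polynomial-time many-one reductions.

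\begin{thm} \label{main}
Given two $n$-vertex graphs $G,H$ and an integer $k\le n$, it is PSPACE-complete to decide whether $G^{\{k\}}$ and $H^{\{k\}}$ are cospectral. This remains true when the degrees are bounded by an absolute constant.
\end{thm}

Thus there is no polynomial-time quantum algorithm for this problem unless $\mathrm{BQP}=\mathrm{PSPACE}$. By contrast, isomorphism itself can be tested in quasipolynomial time \cite{Babai}. The theorem concerns exact equality at the given level $k$; we make no claim about comparing all $n$ levels together.

The construction also has an unconditional consequence.

\begin{thm} \label{moments}
For all $k\ge3$ and $m\ge2$ there are two graphs on $n=O(km+k^3)$ vertices whose $k$-th symmetric powers are not cospectral, but have the same number of closed walks of every length $r<m^{k-2}-1$.
\end{thm}

For fixed $k$, walks of length $\Omega(n^{k-2})$ may therefore be needed, while length $\binom nk$ always suffices. For $m=2$ the first $r_0=2^{\Omega(n^{1/3})}$ moments agree. The adjacency matrices $A$ of the two powers have order at most $2^n$ and norm at most $n^2$. Expanding the exponential shows that the traces of the two evolution operators $e^{i\theta A}$ differ by at most $2^{n+2-r_0}$ at all times $|\theta|\le r_0/(2en^2)$.

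Our method applies to a second hierarchy. Write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$.

\begin{thm} \label{pathwidth}
Given two $n$-vertex graphs $G,H$ and an integer $k\le n$, it is PSPACE-complete to decide whether $\hom(F,G)=\hom(F,H)$ for all graphs $F$ of pathwidth at most $k$. Again the degrees of $G$ and $H$ can be bounded.
\end{thm}

The closest earlier result on symmetric powers that we know is due to Childs, Gosset and Webb \cite{CGW}: approximating the least eigenvalue is QMA-complete. For general local Hamiltonians, finding it with exponential precision is PSPACE-complete \cite{FL}. Cospectrality asks for something else. A reduction must make exponentially many eigenvalues agree exactly in one case, and must exclude accidental agreement in the other.

With treewidth in place of pathwidth, the relation in Theorem \ref{pathwidth} is $k$-dimensional Weisfeiler-Leman equivalence, recently shown to be EXPTIME-complete \cite{CLNS,OpenAI}. For fixed pathwidth, \v{C}ern\'y and Seppelt \cite{CS} placed the problem in $\mathrm{C_=L}$. Curticapean \emph{et al} \cite{CNNSY} used a token sliding puzzle to prove PSPACE-hardness for a specially constructed class of colored graphs $F$ of bounded linear cliquewidth.

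Our graphs are parity graphs of the type introduced by Cai, F\"urer and Immerman \cite{CFI}. Building them on long grids, which a few pebbles must traverse from end to end, is an idea of F\"urer \cite{Furer}. We insert a computation into such a grid, and choose the height so that traversing the grid occupies all the particles but one. This forces them to carry out the computation. It also gives the same sign to all the terms by which the two spectral moments differ.

Section \ref{powers} recalls symmetric powers and gives the upper bound. Section \ref{nets} introduces nets, our model of computation. In Section \ref{sweeps} we relax nets to linear systems and show that sparse solutions still simulate them. Section \ref{graphs} turns these systems into pairs of graphs. We treat homomorphism counts first, in Section \ref{homs}, because no cancellation can occur there. Section \ref{traces} contains the sign argument for symmetric powers, and Section \ref{proofs} completes the proofs.

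\section{Symmetric powers}
\label{powers}

Graphs are finite and simple, and $A_G$ is the adjacency matrix of $G$. The \textit{symmetric power} $G^{\{k\}}$ has a vertex for each $k$-subset of $V(G)$. Two subsets are adjacent when one arises from the other by replacing an element with one of its neighbors. Two graphs of the same order are cospectral exactly when the $r$-th powers of their adjacency matrices have equal traces for all $r\ge1$.

We compute these traces on $k$-tuples, as in \cite{AGRR,AIP}. On the real functions on $V(G)^k$, let
$$
B_G=\sum_{j=1}^k I\otimes\dots\otimes A_G\otimes\dots\otimes I,
$$
with $A_G$ in position $j$. Let $S$ average over the $k!$ reorderings of a tuple, and let $Q$ set a function to zero on the tuples with a repeated entry. These orthogonal projections commute. Their product $R=SQ$ depends only on the vertex set.

\begin{prop} \label{trace}
For $r\ge1$ we have $\Tr A_{G^{\{k\}}}^r=\Tr (B_GR)^r$.
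\end{prop}

\textit{Proof:}
For each $k$-subset take the indicator function of its orderings, divided by $\sqrt{k!}$. These functions form an orthonormal basis of the range of $R$, and in this basis $RB_GR$ has matrix $A_{G^{\{k\}}}$. \qed

\begin{prop} \label{upper}
The problems in Theorems \ref{main} and \ref{pathwidth} belong to PSPACE.
\end{prop}

\textit{Proof:}
The characteristic polynomial and the rank of an integer matrix are computable by logspace-uniform circuits of polynomial size and polylogarithmic depth \cite{Berkowitz,Mulmuley}, hence in polylogarithmic space \cite{Borodin}. So their bits can be found in polynomial space when the matrix has exponential size and each entry is computable in polynomial time. This applies to $A_{G^{\{k\}}}$ and $A_{H^{\{k\}}}$.

By \cite{DGR,GRS}, the homomorphism counts from graphs of pathwidth at most $k$ agree if and only if the linear system $\mathsf{L}^{k+1}_{\mathrm{iso}}(G,H)$ has a rational solution. This system has an unknown for each set of at most $k+1$ pairs in $V(G)\times V(H)$, has $n^{O(k)}$ equations, and has coefficients $0,\pm1$ computable in polynomial time. Its solvability is decided by comparing two ranks. \qed

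\section{Nets}
\label{nets}

A \textit{net} $N$ has $h\ge2$ \textit{lines}, which are disjoint finite sets of \textit{places}, and a finite set of \textit{transitions}. A transition consists of two \textit{moves} on two different lines. Each move belongs to just one transition and has two distinct places of its line as its \textit{ends}. Different moves may have the same ends.

A \textit{configuration} puts one token on each line. A transition can be \textit{fired} if each of its two moves has a token at an end; both tokens then slide to the opposite ends. A \textit{run} is a sequence of firings. Runs are reversible. We write $d_N(s,z)$ for the least length of a run between configurations $s$ and $z$, or $\infty$ if there is none.

It is convenient to specify nets by \textit{rules} $(p,q)\leftrightarrow(p',q')$, where $p,p'$ are on one line and $q,q'$ on another. We allow $p=p'$ or $q=q'$. The rule takes tokens from $p,q$ to $p',q'$, or back. To implement it, add two new places $u,v$ on these lines and the two transitions
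$$
\{pu,\,qv\},\qquad \{up',\,vq'\}.
$$
In a run starting away from the new places, $u$ is occupied if and only if $v$ is. If we read tokens on $u,v$ as tokens on $p,q$, each firing does nothing or applies a rule. Hence two configurations on the old places are joined by a run exactly when they are joined by applications of rules, and the run cannot be shorter than the least number of applications.

\begin{prop} \label{hard}
There is a constant $\Delta$ such that deciding whether $d_N(s,z)<\infty$ is PSPACE-hard for nets in which each place is an end of at most $\Delta$ moves.
\end{prop}

\textit{Proof:}
Fix a deterministic one-tape machine for a PSPACE-complete language. It works on $m$ cells, with $m$ polynomial in the input length. We may assume that it accepts by erasing the tape and halting on the first cell in a fixed state. Take a line for each cell, whose places are the tape symbols, and a line for the head, whose places are the pairs (state, position). Each instruction gives, at each position where it keeps the head on the tape, a rule between the head and the scanned cell. Every place occurs in boundedly many rules.

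Let $s$ and $z$ be the initial and the accepting configurations. As in \cite{LP}, backward steps do no harm. Indeed, $z$ has no successor, so a configuration with a successor leads to $z$ if and only if that successor does. Thus $d_N(s,z)<\infty$ exactly when the machine accepts. \qed

\begin{prop} \label{counter}
For $h,m\ge2$ there is a net with $h$ lines and $O(hm)$ places and transitions, having configurations with $m^{h-1}-1\le d_N(s,z)<\infty$.
\end{prop}

\textit{Proof:}
Each line $j<h$ holds a digit $a_j\in\{0,\dots,m-1\}$, and line $h$ has places $c_1,\dots,c_{h-1}$. The rules between lines $h$ and $j$ are
$$
(c_j,a)\leftrightarrow(c_1,a+1)\quad(a<m-1),\qquad
(c_j,m-1)\leftrightarrow(c_{j+1},0)\quad(j<h-1).
$$
Let $s$ have all digits $0$ and $z$ all digits $m-1$, both with a token on $c_1$. Counting in base $m$ leads from $s$ to $z$. To a configuration with a token on $c_j$ assign the number $m^{j-1}+\sum_i a_im^{i-1}$. It equals $1$ at $s$ and $m^{h-1}$ at $z$, and a rule changes it by at most one. \qed

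\section{Sweeps}
\label{sweeps}

Fix a net $N$ with $h$ lines and two configurations $s,z$. Put $L=4h+9$.

A \textit{column} consists of transitions $\tau_1,\dots,\tau_{h-1}$, where $\tau_i$ has its moves on lines $i$ and $i+1$. On each line the one or two moves of the column form a path, running from left to right in the order of their transitions. The \textit{interior} of the column consists of its transitions and of the middle places of the $h-2$ paths of length two.

A \textit{wall} is a sequence of columns, the right ends of each being the left ends of the next. Its $j$-th \textit{section} is the set of $h$ places shared by columns $j$ and $j+1$. Tokens can be taken from the left end of a wall to its right end by firing each transition once. We enlarge $N$ in two ways.
\begin{enumerate}
\item The \textit{strip} has a left wall ending at $s$ and a right wall beginning at $z$, each with $L$ columns. The $2h$ places at the free ends are called \textit{outer}, and the two columns containing them are called \textit{extreme}.
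\item The \textit{ring} has one wall of $2L(h+2)$ columns, beginning at $z$ and ending at $s$. It has no outer places or extreme columns.
\end{enumerate}

In both cases, the \textit{coordinates} are the transitions and the places that are not outer. We identify sets of coordinates with vectors over $\F$, and we let an outer place stand for the zero vector. If a move $\mu$ has ends $p,p'$ and belongs to $\tau$, we put
$$
\partial\mu=p+p'+\tau .
$$
A \textit{sweep} of length $T$ is a sequence of sets $x_0,\dots,x_T$ and moves $\mu_1,\dots,\mu_T$ with
$$
x_t=x_{t-1}+\partial\mu_t,\qquad |x_t|\le h+1,\qquad x_T=x_0 .
$$
In the strip we also require $x_0=0$. A sweep is \textit{odd} if it uses some wall move an odd number of times. Note that a sweep may use a move neither of whose ends is occupied. We shall show that odd sweeps contain runs nevertheless.

For an $\F$-valued function $f$ on the moves, write $\partial f=\sum f(\mu)\partial\mu$. Two facts follow directly from the definitions.
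\begin{enumerate}
\item[(A)] If $\partial f$ avoids the interior of a column, then $f$ is constant on the moves of that column. We then call the column \textit{clean}, and the constant its \textit{value}.
\item[(B)] Let $\mu,\mu'$ be moves on the same line, in one wall or in the two walls of the strip. Then $f(\mu)+f(\mu')$ is the parity of the number of places of $\partial f$ between them on that line. In the case of two walls, all places of $N$ on the line count as lying between them.
\end{enumerate}
Let $f_t(\mu)$ be the parity of the number of uses of $\mu$ in the first $t$ steps, so that $x_t=x_0+\partial f_t$. Since $\partial f_T=0$, facts (A) and (B) show that an odd sweep uses \emph{every} wall move an odd number of times.

A \textit{token} of $x_t$ is a place in $x_t$ that does not belong to an extreme column. We call $x_t$ \textit{full} if it has a token on every line.

\begin{prop} \label{full}
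Let $x_a,\dots,x_b$, with $a<b$, be consecutive full sets of a sweep.
\begin{enumerate}
\item Each has exactly one token on each line. At each step, one of the two sets consists of $h$ tokens and the transition of the move used, and the other contains no transition. If the move is in an extreme column, the tokens do not change. Otherwise a token slides along the move, and the set without a transition consists of $h$ tokens only.
\item Suppose that $x_a$ and $x_b$ contain no transition of $N$. Let $\pi$ send each place visited by a token to a place of $N$ on the same line. Assume that $\pi$ fixes the places of $N$ and is unchanged whenever a token slides along a wall move. Then the images of the tokens of $x_a$ and of $x_b$ are joined by a run of $N$ of length at most $b-a$.
\end{enumerate}
\end{prop}

\textit{Proof:}
Consider a step using a move $\mu$ of $\tau$. Exactly one of its two sets contains $\tau$. Being full and of size at most $h+1$, this set consists of $\tau$ and one token on each line. The other set is obtained by removing $\tau$ and toggling the ends of $\mu$. In an extreme column this affects no token. Elsewhere both ends are coordinates. If neither held a token, the other set would have size $h+2$. So a token slides along $\mu$, which proves the first part.

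For the second, the steps using moves of $N$ come in consecutive pairs, on the two sides of a set containing a transition $\tau$ of $N$. Both steps of the pair use moves of $\tau$. If they use the same move they cancel, and otherwise they fire $\tau$. All remaining steps leave the image under $\pi$ unchanged. \qed

\begin{prop} \label{strip}
If the strip has an odd sweep, then $d_N(s,z)<\infty$. Moreover, some set of the sweep consists of one place on each line and one transition.
\end{prop}

\textit{Proof:}
Here $x_t=\partial f_t$. If $x_t$ is not full, apply (B) to a line without tokens. It shows that all clean columns that are not extreme have the same value, which we call the \textit{color} of $t$. Such columns exist, since at most $h+1$ columns are not clean. Time $0$ has color $0$ and time $T$ has color $1$. Hence there are times $a<b$ of different colors such that all of $x_{a+1},\dots,x_{b-1}$ are full.

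Discard the columns that are not clean at time $a$ or at time $b$, and those containing $\mu_{a+1}$ or $\mu_b$. These are at most $2h+4$ columns. Each wall has $2h+5$ columns with at least $h+2$ columns of that wall on either side. Among these choose undiscarded columns $C$ in the left wall and $C'$ in the right wall. Their values change between times $a$ and $b$. So each of their moves is used at a step between two of the full sets $x_{a+1},\dots,x_{b-1}$. The last assertion now follows from Prop. \ref{full}(1).

By the same proposition, one of these full sets consists of $h$ tokens only, one of them at an end of a move of $C$. At that time at most $h$ columns are not clean. The left wall therefore has a clean column on each side of $C$. By (B), applied to the line of that token, their values differ. Applying (B) to the other lines, we find that all tokens lie between these two columns, hence in the left wall. Likewise, another of the full sets consists of $h$ tokens in the right wall.

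Let $\pi$ send the places of the left wall to the corresponding places of $s$, and those of the right wall to $z$. Prop. \ref{full}(2), applied between these two times, gives a run joining $s$ and $z$. \qed

\begin{prop} \label{ring}
If the ring has an odd sweep of length $T$, then all its sets are full and $d_N(s,z)\le T$.
\end{prop}

\textit{Proof:}
Divide the wall into $h+2$ segments of $2L$ columns. Each segment is a copy of the strip of the trivial net, which has one place on each line and no transitions. The coordinates of these strips are disjoint, so $x_0$ avoids one of them. Fix that segment. Its coordinates are affected only by its own moves, and on them $x_t=\partial f_t$.

Restricting to these coordinates and moves gives an odd sweep of the segment. By Prop. \ref{strip}, some $x_t$ contains one place on each line and one transition, and it has no room for anything else. In the ring, every move toggles two places of one line. So every set of the sweep has an odd number of places on each line, and is full. By Prop. \ref{full}(1), there is always exactly one token on each line, and every step slides a token.

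Number the sections within the segment. The following holds for $h+2\le j\le 2L-h-2$.
\begin{enumerate}
\item[$(*)$] If some token is on section $j$, then all tokens lie strictly between sections $j-h-2$ and $j+h+2$.
\end{enumerate}
Indeed, there is a clean column among the $h+2$ columns on each side of section $j$. By (B) their values differ, so every line has its token between them.

Let $p_-$ and $p_+$ be the places of line $1$ on sections $L-h-2$ and $L+h+2$. Let $\mu$ be the move of line $1$ immediately to the right of $p_+$. Regard the sweep as cyclic, and cut the trajectory of the first token at its visits to $\{p_-,p_+\}$. Each piece runs either inside or outside the part of the segment between $p_-$ and $p_+$. An inside piece does not use $\mu$. An outside piece uses $\mu$ once for each of its two endpoints equal to $p_+$. Since $\mu$ is used an odd number of times, some outside piece joins $p_-$ and $p_+$.

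Consider the part of the sweep from the first step of this piece to its last. Both steps use wall moves, so the initial and final sets contain no transition of $N$. By $(*)$, no token visits section $L$ during this time. Again by $(*)$, all tokens are in the wall to the left of section $L$ at the endpoint $p_-$, and in the wall to its right at the endpoint $p_+$. Let $\pi$ send the wall places to the left of this section to $z$, and those to its right to $s$. Prop. \ref{full}(2) gives $d_N(s,z)\le T$. \qed

\section{The graphs of a net}
\label{graphs}

The following construction applies to both the strip and the ring. Let $X$ be the bipartite graph whose vertices are the moves, places and transitions, each move being joined to its two ends and to its transition.

Let $W=\F^2$. The dual space $W^*$ has three nonzero linear forms, and their sum is zero. Fix one of them, $\lambda_0$. We assign a form $\ell_{e,v}$ to each edge $e$ of $X$ and each endpoint $v$ of $e$.
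\begin{enumerate}
\item At a move, the three edges receive the three nonzero forms.
\item At a coordinate, every edge receives $\lambda_0$.
\item At an outer place, the edge receives $0$.
\end{enumerate}
For $\beta:E(X)\to\F$, define a graph $X_\beta$ on $V(X)\times W$. It joins $(u,\alpha)$ to $(v,\alpha')$ when $e=uv$ is an edge of $X$ and
\begin{equation} \label{edge}
\ell_{e,u}(\alpha)+\ell_{e,v}(\alpha')=\beta(e).
\end{equation}
Choose a wall move $\mu_*$ outside the extreme columns, and let $e_*$ be the edge joining it to its transition. Let $G=X_0$, and let $H=X_\beta$ where $\beta$ is the indicator function of $e_*$.

A \textit{charge} is a function $y:V(X)\to W^*$. To \textit{cross} an edge $e=uv$ is to add $\ell_{e,u}$ to $y(u)$ and $\ell_{e,v}$ to $y(v)$. An \textit{odd circuit} is a sequence of crossings that returns to its initial charge, crosses $e_*$ an odd number of times, and passes only through charges supported on at most $h+1$ vertices. In the strip we require the initial charge to be zero.

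\begin{prop} \label{decode}
If there is an odd circuit with $r$ crossings, then $d_N(s,z)<\infty$. In the ring, moreover, $d_N(s,z)\le r$ and every charge of the circuit is nonzero on at least $h$ vertices.
\end{prop}

\textit{Proof:}
We translate charges into sets of coordinates. Fix a linear map $\rho:W^*\to\F$ with $\rho(\lambda_0)=1$. For a place or transition $c$, put $D_c(\lambda)=\rho(\lambda)\,c$. For a move $\mu$, put $D_\mu(0)=0$ and $D_\mu(\ell_{\mu c,\mu})=c$ for each of its three neighbors $c$. Then
$$
D_\mu(\lambda+\lambda')=D_\mu(\lambda)+D_\mu(\lambda')+\varepsilon\,\partial\mu,
$$
where $\varepsilon=1$ if $\lambda,\lambda'$ are distinct and nonzero, and $\varepsilon=0$ otherwise. Let $D(y)=\sum_vD_v(y(v))$. Each vertex in the support of $y$ contributes at most one coordinate, so $|D(y)|\le h+1$ along the circuit.

Crossing an edge $\mu c$ changes the term at $c$ by $c$, and the term at $\mu$ by $c+\varepsilon\,\partial\mu$. Hence it changes $D(y)$ by $\varepsilon\,\partial\mu$. The crossings with $\varepsilon=1$ therefore form a sweep of length at most $r$.

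The total change of the term at $\mu_*$ is zero. Look at the coefficient of the transition of $\mu_*$ in this change. It shows that the number of uses of $\mu_*$ has the same parity as the number of crossings of $e_*$. So the sweep is odd, and Props. \ref{strip} and \ref{ring} give the bounds on $d_N(s,z)$.

In the ring, each $D(y)$ contains a place of every line. A place of line $i$ can be contributed only by a place or a move of line $i$. Thus $y$ is nonzero on at least $h$ vertices. \qed

\section{Homomorphisms from graphs of small pathwidth}
\label{homs}

A graph has \textit{pathwidth} at most $h$ if there is a sequence of sets of at most $h+1$ vertices, called bags, such that each edge lies in a bag and each vertex occurs in a nonempty interval of bags. We count homomorphisms into parity graphs by solving linear systems, following Roberson \cite{Roberson}.

\begin{thm} \label{strip theorem}
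Let $G,H$ be the graphs of the strip. Some graph $F$ of pathwidth at most $h$ has $\hom(F,G)\ne\hom(F,H)$ if and only if $d_N(s,z)<\infty$.
\end{thm}

\textit{Proof:}
A homomorphism $F\to X_\beta$ consists of a homomorphism $\varphi:F\to X$ and a vector of $W$ for each vertex of $F$, subject to one equation (\ref{edge}) for each edge of $F$. For $G$ this system is homogeneous. For $H$ it has the same number of solutions, or none. It has none exactly when there is a set $E'\subseteq E(F)$ whose forms sum to zero at every vertex of $F$ and which has an odd number of edges mapped to $e_*$. So the two counts differ if and only if such $\varphi$ and $E'$ exist.

Suppose that they exist and that $F$ has pathwidth at most $h$. Assign each edge of $E'$ to a bag containing it, and list the edges in the order of their bags. Starting from the zero charge, cross their images in this order. At any moment, the forms added at a vertex of $F$ sum to zero unless that vertex meets both a processed and an unprocessed edge of $E'$. All such vertices lie in the bag of the last processed edge. We obtain an odd circuit, and $d_N(s,z)<\infty$ by Prop. \ref{decode}.

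Conversely, extend a run from $s$ to $z$ to a run across the whole strip, firing each wall transition once. We build $F$ along this run, labelling each vertex with its image under $\varphi$. Begin with $h$ vertices for the initial places. Suppose that the next firing is of $\tau$, with moves $\mu,\mu'$, and takes tokens from $p,q$ to $p',q'$. Add five new vertices labelled $\mu,\mu',\tau,p',q'$. Join the new $\mu$ to the current $p$ and to the new $p',\tau$. Join the new $\mu'$ to the current $q$ and to the new $q',\tau$.

To obtain the bags, keep the $h$ current place vertices and process a firing as follows: add $\mu$, drop $p$, add $\mu'$, drop $q$, add $\tau$, drop $\tau$, add $p'$, drop $\mu$, add $q'$, drop $\mu'$. No bag has more than $h+1$ vertices.

Finally take $E'=E(F)$. At a vertex labelled by a move, the three forms sum to zero. A vertex labelled by an outer place has the form $0$. Every other vertex has two edges, both with the form $\lambda_0$. Exactly one edge is mapped to $e_*$. \qed

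\section{Traces of symmetric powers}
\label{traces}

From now on $G,H$ are the graphs of the ring and $k=h+1$. All forms $\ell_{e,v}$ are then nonzero. We expand the trace of Prop. \ref{trace} in characters of $W$.

For $v\in V(X)$ and $\lambda\in W^*$, let $\chi_{v,\lambda}$ be the function with value $\frac12(-1)^{\lambda(\alpha)}$ at $(v,\alpha)$, and $0$ outside $\{v\}\times W$. These functions form an orthonormal basis. We call $(v,\lambda)$ a \textit{particle} at $v$; it is \textit{neutral} if $\lambda=0$ and \textit{charged} otherwise. The indicator of equation (\ref{edge}) is
$$
\tfrac12\bigl(1+(-1)^{\ell_{e,u}(\alpha)+\ell_{e,v}(\alpha')+\beta(e)}\bigr).
$$
Summing over $\alpha,\alpha'$, we get for an edge $e=uv$
\begin{equation} \label{hop}
\langle\chi_{u,\lambda},A_{X_\beta}\chi_{v,\lambda'}\rangle=
\begin{cases}
2&\text{if }\lambda=\lambda'=0,\\
2(-1)^{\beta(e)}&\text{if }\lambda=\ell_{e,u}\text{ and }\lambda'=\ell_{e,v},\\
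0&\text{otherwise.}
\end{cases}
\end{equation}
If $u,v$ are not adjacent, the entry is zero.

A \textit{state} $\sigma$ is a $k$-tuple of particles, and $\chi_\sigma$ is the tensor product of their functions. Its charge $y_\sigma$ assigns to $v$ the sum of the forms of the particles at $v$. In the basis of states, a nonzero entry of $B_G$ or $B_H$ describes the hop of one particle along an edge. A neutral hop preserves the charge, and a charged hop crosses the edge. All these entries equal $2$, except that charged hops along $e_*$ have entry $-2$ in $B_H$.

The projection $R$ has entries of both signs. We can describe them in the case we need. Call a state \textit{tame} if its particles are at distinct vertices, or if the only coincidence is that two particles with different forms share a vertex. In the second case, the \textit{flip} $\bar\sigma$ replaces these two forms by the other two elements of $W^*$, in either order. Exactly one of the two pairs contains $0$, so a flip changes the number of neutral particles by one.

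\begin{prop} \label{signs}
If $R(\sigma,\sigma')\ne0$, then $y_\sigma=y_{\sigma'}$. If $\sigma$ is tame, then $R(\sigma,\sigma')$ is positive when $\sigma'$ is a reordering of $\sigma$, negative when it is a reordering of $\bar\sigma$, and zero otherwise.
\end{prop}

\textit{Proof:}
The operator $R$ commutes with every permutation of $V(X)\times W$ applied to all $k$ entries. Translating $\{v\}\times W$ by $\alpha$ multiplies $\chi_\sigma$ by $(-1)^{y_\sigma(v)(\alpha)}$. This proves the first assertion.

If the particles of $\sigma$ are at distinct vertices, then $R\chi_\sigma=S\chi_\sigma$. Otherwise, let two of them be at $v$, with forms $\lambda_1\ne\lambda_2$. Only these two factors are affected by $Q$, which removes the diagonal of $W\times W$:
$$
Q(\chi_{v,\lambda_1}\otimes\chi_{v,\lambda_2})
=\chi_{v,\lambda_1}\otimes\chi_{v,\lambda_2}
-\frac14\sum_{\lambda_1'+\lambda_2'=\lambda_1+\lambda_2}\chi_{v,\lambda'_1}\otimes\chi_{v,\lambda'_2}.
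$$
The sum runs over the two orderings of $\{\lambda_1,\lambda_2\}$ and the two orderings of its complement. Applying $S$ gives
$$
R\chi_\sigma=\tfrac12\,(S\chi_\sigma-S\chi_{\bar\sigma}),
$$
as required. \qed

\begin{thm} \label{ring theorem}
Let $G,H$ be the graphs of the ring and let $k=h+1$. Then
$$
\Tr A_{G^{\{k\}}}^r\ \ge\ \Tr A_{H^{\{k\}}}^r
$$
for all $r$, with equality when $r<d_N(s,z)$. If $d_N(s,z)<\infty$, the inequality is strict for some $r$.
\end{thm}

\textit{Proof:}
The case $r=0$ is trivial. For $r\ge1$, Prop. \ref{trace} gives
$$
\Tr A_{G^{\{k\}}}^r=\sum\ \prod_{i=1}^r B_G(\sigma_{i-1},\sigma_i')\,R(\sigma_i',\sigma_i),
$$
where the sum is over sequences of states with $\sigma_r=\sigma_0$. Call a sequence with nonzero product a \textit{history}, and call the product its \textit{weight}. A history is \textit{odd} if it has an odd number of charged hops along $e_*$. Replacing $G$ by $H$ negates the weights of the odd histories and preserves all others. Therefore
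\begin{equation} \label{difference}
\Tr A_{G^{\{k\}}}^r-\Tr A_{H^{\{k\}}}^r=2\sum_{\text{odd histories}}\text{weight}.
\end{equation}

Consider an odd history. The factors $R$ preserve the charge, and $k$ particles have a charge supported on at most $h+1$ vertices. So the charged hops form an odd circuit. By Prop. \ref{decode} we have $d_N(s,z)\le r$, which proves the assertion about equality.

The same proposition says that every charge in the history is nonzero on at least $h$ vertices. There are only $h+1$ particles. Hence either they are at distinct vertices, or they occupy exactly $h$ vertices and the two that share a vertex have forms with nonzero sum. Thus \emph{every state of an odd history is tame}.

By (\ref{hop}) and Prop. \ref{signs}, a factor of the weight is then negative exactly when it describes a flip. Flips change the number of neutral particles by one, and the other factors preserve it. The history is closed, so the number of flips is even. Every term in (\ref{difference}) is therefore positive.

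It remains to construct an odd history from a run joining $s$ to $z$. Continue the run through the wall back to $s$, firing each wall transition once. Start with a particle of form $\lambda_0$ on each place of $s$, and a neutral particle on $\mu_*$. Simulate a firing of $\tau$, with moves $\mu,\mu'$ taking tokens from $p,q$ to $p',q'$, as follows.
\begin{enumerate}
\item The neutral particle walks to $\mu$. This is possible because the run stays in the component of $X$ containing the wall.
\item The particle at $p$ hops to $\mu$. A flip turns the two forms at $\mu$ into those of the edges $\mu p'$ and $\mu\tau$.
\item One of these particles hops to $p'$. The other hops to $\tau$ and then to $\mu'$.
\item The particle at $q$ hops to $\mu'$. A flip turns the two forms at $\mu'$ into $0$ and the form of the edge $\mu'q'$. The charged particle hops to $q'$.
\end{enumerate}
At the end the neutral particle walks back to $\mu_*$. All states are tame, including those in which the neutral particle passes an occupied vertex. After each hop without a flip we use the positive diagonal entry of $R$, except that the last factor $R$ restores the original order of the particles. This is a history with exactly one charged hop along $e_*$. For its length $r$, the sum (\ref{difference}) is positive. \qed

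\section{Proofs of Theorems 1, 2 and 3}
\label{proofs}

The ring and the strip add $O(h^3)$ places, moves and transitions to a net. Their graphs have $4|V(X)|$ vertices and are computable in polynomial time. For the nets of Prop. \ref{hard}, the degrees of $X$ are at most $\max(3,\Delta+2)$, and those of $G$ and $H$ are at most four times as large.

\medskip
\textit{Proof of Theorem \ref{main}:}
By Theorem \ref{ring theorem}, the graphs of the ring have cospectral $(h+1)$-th symmetric powers if and only if $d_N(s,z)=\infty$. This condition is PSPACE-hard by Prop. \ref{hard}, since PSPACE is closed under complement. Membership is Prop. \ref{upper}. \qed

\medskip
\textit{Proof of Theorem \ref{moments}:}
Take the net of Prop. \ref{counter} with $h=k-1$. The graphs of its ring have $O(km+k^3)$ vertices. By Theorem \ref{ring theorem}, the traces agree for $r<m^{k-2}-1$ and differ for some $r$. \qed

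\medskip
\textit{Proof of Theorem \ref{pathwidth}:}
By Theorem \ref{strip theorem}, the graphs of the strip have equal homomorphism counts from all graphs of pathwidth at most $h$ if and only if $d_N(s,z)=\infty$. Props. \ref{hard} and \ref{upper} finish the proof. \qed

\begin{thebibliography}{99}

\bibitem{AIP} A. Alzaga, R. Iglesias, R. Pignol, Spectra of symmetric powers of graphs and the Weisfeiler-Lehman refinements, \emph{J. Combin. Theory Ser. B} 100 (2010), 671--682.

\bibitem{AGRR} K. Audenaert, C. Godsil, G. Royle, T. Rudolph, Symmetric squares of graphs, \emph{J. Combin. Theory Ser. B} 97 (2007), 74--90; arXiv:math/0507251.

\bibitem{Babai} L. Babai, Graph isomorphism in quasipolynomial time, \emph{Proc. STOC 2016}, 684--697.

\bibitem{BP} A. R. Barghi, I. Ponomarenko, Non-isomorphic graphs with cospectral symmetric powers, \emph{Electron. J. Combin.} 16 (2009), R120.

\bibitem{Berkowitz} S. J. Berkowitz, On computing the determinant in small parallel time using a small number of processors, \emph{Inform. Process. Lett.} 18 (1984), 147--150.

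\bibitem{Borodin} A. Borodin, On relating time and space to size and depth, \emph{SIAM J. Comput.} 6 (1977), 733--744.

\bibitem{CFI} J.-Y. Cai, M. F\"urer, N. Immerman, An optimal lower bound on the number of variables for graph identification, \emph{Combinatorica} 12 (1992), 389--410.

\bibitem{CS} M. \v{C}ern\'y, T. Seppelt, Homomorphism indistinguishability, multiplicity automata equivalence, and polynomial identity testing, \emph{Proc. STACS 2026}; arXiv:2512.13058.

\bibitem{CGW} A. M. Childs, D. Gosset, Z. Webb, Complexity of the XY antiferromagnet at fixed magnetization, \emph{Quantum Inf. Comput.} 16 (2016), 1--18.

\bibitem{CLNS} R. Curticapean, M. Liu, D. Neuen, T. Seppelt, Lower bounds for the Weisfeiler-Leman algorithm via implicit parity systems, arXiv:2612.37711.

\bibitem{CNNSY} R. Curticapean, D. Neuen, A. Nikabadi, T. Seppelt, B. Young, A dense Weisfeiler-Leman algorithm for deciding bounded-cliquewidth homomorphism indistinguishability, arXiv:2608.13382.

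\bibitem{DGR} H. Dell, M. Grohe, G. Rattan, Lov\'asz meets Weisfeiler and Leman, \emph{Proc. ICALP 2018}; arXiv:1802.08876.

\bibitem{FL} B. Fefferman, C. Y.-Y. Lin, A complete characterization of unitary quantum space, \emph{Proc. ITCS 2018}.

\bibitem{Furer} M. F\"urer, Weisfeiler-Lehman refinement requires at least a linear number of iterations, \emph{Proc. ICALP 2001}, 322--333.

\bibitem{GRS} M. Grohe, G. Rattan, T. Seppelt, Homomorphism tensors and linear equations, \emph{Proc. ICALP 2022}; arXiv:2111.11313.

\bibitem{LP} H. R. Lewis, C. H. Papadimitriou, Symmetric space-bounded computation, \emph{Theoret. Comput. Sci.} 19 (1982), 161--187.

\bibitem{Mulmuley} K. Mulmuley, A fast parallel algorithm to compute the rank of a matrix over an arbitrary field, \emph{Combinatorica} 7 (1987), 101--104.

\bibitem{OpenAI} OpenAI, Variable-dimension Weisfeiler-Leman equivalence on general and subcubic graphs, preprint (2026), github.com/openai/math.

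\bibitem{Roberson} D. E. Roberson, Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree, arXiv:2206.10321.

\end{thebibliography}

\end{document}
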